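# A representation theorem for end spaces of connectoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowler and Reich proved that the ends of a connectoid correspond to its directions. They asked whether every end space of a connectoid is the end space of a graph. We strengthen their theorem: in every connectoid, the ends and the directions correspond to the rays of a single special order tree of nested components. We then determine exactly which topological spaces are end spaces of connectoids. The question of Bowler and Reich has a negative answer, even for digraphs. It has a positive answer for locally compact end spaces, and hence for all finitary matroids.

## 1. Introduction

### Definitions

A *connectoid* [2] is a set $S$ with a family $\mathcal F$ of finite subsets that contains $\emptyset$ and all singletons and is closed under unions of two intersecting members. A set $C\subseteq S$ is *connected* if any two of its elements lie in a member of $\mathcal F$ contained in $C$. The *components* of a set are its maximal nonempty connected subsets. Examples are given by connectivity in graphs and finitary matroids, and by strong connectivity in digraphs. A hypergraph, always with finite edges, gives the connectoid generated by its edges.

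A *region* is a component of $S\setminus X$ for some finite $X$, which is called a *separator* of the region. A *direction* $d$ assigns to each finite $X\subseteq S$ a component $d(X)$ of $S\setminus X$, so that $d(Y)\subseteq d(X)$ whenever $X\subseteq Y$. It *lives in* a region $K$ if $d(X)\subseteq K$ for some finite $X$.

A *necklace* is a union $N=\bigcup_{n\in\mathbb N}H_n$ of finite connected sets with $H_i\cap H_j\ne\emptyset$ if and only if $|i-j|\le1$. It induces the direction that always picks the component containing almost all (all but finitely many) elements of $N$. An *end* is a class of necklaces inducing the same direction. We identify an end with that direction. The *end space* $\Omega(S)$ has as a base the clopen sets $\widehat K$ of ends living in a region $K$. For graphs and digraphs this is the usual end space, without limit edges [2, §4].

A *tree* is a partial order $T$ in which every set $\lceil t\rceil=\{s:s\le t\}$ is well-ordered. We allow several minimal elements; adding a root does not change the spaces defined below. A tree is *special* if it is a countable union of antichains. A *ray* of $T$ is a nonempty down-closed chain without a largest element. Let $[t]$ be the set of rays containing $t$, and put $[A]=\bigcup_{t\in A}[t]$ for $A\subseteq T$. The *ray space* $\mathcal R(T)$ is the set of rays with the coarsest topology in which every $[t]$ is clopen.

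### Previous results

The *direction theorem* says that every direction is an end. It was proved for graphs by Diestel and Kühn [6] and for digraphs by Bürger and Melcher [4]. For connectoids it is the main theorem of Bowler and Reich [2, Theorem 1.1].

Much more is known for graphs. Carmesin [5] found a nested set of finite-order separations distinguishing all ends. Kurkofka and Pitz displayed all ends by an order tree and proved the following.

**Theorem KP** [10, Theorem 1]. *A space is homeomorphic to the end space of a graph if and only if it is homeomorphic to $\mathcal R(T)$ for a special tree $T$.*

Further characterisations of end spaces of graphs appear in [11], [1] and [8].

For connectoids, Bowler and Reich represent the ends by a tree when a normal spanning tree exists [2, Theorem 1.2], and they characterise when one exists [3]. They ask whether every end space of a connectoid is homeomorphic to that of a graph [2, Problem 8.1]. To my knowledge this problem was open, and no representation theorem for general connectoids was known.

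### New results

**Theorem A.** *Every connectoid has a family $T$ of regions, any two of them disjoint or comparable, that is a special tree under reverse inclusion and for which both maps*
$$\{\text{ends}\}\hookrightarrow\{\text{directions}\}\longrightarrow\{\text{rays of }T\}$$
*are bijections. The second map sends $d$ to $\{t\in T: d\text{ lives in }t\}$.*

This contains the direction theorem, which our proof does not assume. It also gives a nested family of regions distinguishing all ends, without any hypothesis on normal trees.

The topology requires more data than the tree. An *exit* of a ray $x$ is a minimal element of $T\setminus x$. An exit above all of $x$ is a *top* of $x$. A *fringe system* on $T$ is a family $\mathcal A=(x_i,A_i)_{i\in I}$, where $x_i$ is a ray and $A_i$ is a set of exits of $x_i$. Let $\mathcal R(T,\mathcal A)$ be the set of rays with the coarsest topology in which all sets $[t]$ and $[A_i]$ are clopen. Call $I'\subseteq I$ *thin* if:

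* **(T1)** every ray lies in $[A_i]$ for only finitely many $i\in I'$;
* **(T2)** for every $J\subseteq I'$, with closures taken in $\mathcal R(T,\mathcal A)$,
$$\overline{\bigcup_{i\in J}[A_i]}\ \subseteq\ \bigcup_{i\in J}[A_i]\ \cup\ \overline{\{x_i:i\in J\}}.$$

The system is *$\sigma$-thin* if $I$ is a countable union of thin sets.

**Theorem B.** *A space is homeomorphic to the end space of a connectoid if and only if it is homeomorphic to $\mathcal R(T,\mathcal A)$ for a special tree $T$ and a $\sigma$-thin fringe system $\mathcal A$ on $T$.*

By Theorem KP, the empty fringe systems give exactly the end spaces of graphs. The next two theorems settle Problem 8.1 of [2].

**Theorem C.** *Every end space of a connectoid has a continuous bijection onto the end space of a graph. If it is locally compact, then it is homeomorphic to the end space of a graph. This applies to every finitary matroid.*

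Let $\Sigma_k=[\omega_1]^k\cup\{\infty\}$, where $[\omega_1]^k$ is the set of $k$-element subsets of $\omega_1$. The points of $[\omega_1]^k$ are isolated. The basic neighbourhoods of $\infty$ are the sets $\{\infty\}\cup[\omega_1\setminus P]^k$ with $P$ finite.

**Theorem D.**

1. *For every $k\ge2$, the space $\Sigma_k$ is the end space of a hypergraph with edges of size at most $k+1$. It does not embed in the end space of any hypergraph with edges of size at most $k$.*
2. *The space $\Sigma_2$ is the end space of a digraph, while $\Sigma_3$ does not embed in the end space of any digraph.*

Thus the classes of end spaces of graphs, digraphs and connectoids form a strictly increasing sequence.

Theorem KP is used only for Theorem C. Otherwise we use only standard tools, such as the $\Delta$-system lemma and König's lemma.

## 2. Chains of regions

For each region $t$, fix a separator $X_t$ and an element $v_t\in t$. We use the following immediate facts throughout.

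* The union of two intersecting connected sets is connected. Each finite subset of a connected set lies in a finite connected subset of it.
* A connected set that meets a region $t$ and avoids $X_t$ lies in $t$.
* For finite $Y$, the components of $t\setminus Y$ are regions with separator $X_t\cup Y$. A direction living in $t$ lives in exactly one of them.
* A direction $d$ lives in $t$ if and only if $d(X_t)=t$. Any two regions in which $d$ lives intersect.
* If the end of a necklace $N$ lives in $t$, then $N\setminus t$ is finite. Otherwise $N\cap t$ is finite.

A *thread* is a sequence $(H_n)_{n\in\mathbb N}$ of finite connected sets such that consecutive terms intersect and no element lies in infinitely many terms. Its union is a necklace. Indeed, choose $0=n_0<n_1<\cdots$ so that the terms with index at least $n_{j+1}$ avoid those with index less than $n_j$. Then take the unions over the blocks $[n_j,n_{j+1})$.

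In particular, if an end lives in a region $t$ and $v\in t$, then the end has a necklace inside $t$ containing $v$.

For regions $s,t$, write $s\le t$ if $s\supseteq t$. In this section a *chain* is a nonempty set of regions well-ordered by $\le$.

**Lemma 1.** *If a chain has nonempty intersection, then for each $k$ it has only finitely many members $t$ with $|X_t|\le k$. Consequently every chain is countable.*

*Proof.* Otherwise there are members $t_0\supsetneq t_1\supsetneq\cdots$ with separators of size at most $k$. Passing to a subsequence, we may assume that these separators pairwise intersect in the same set $R$. Take a finite connected $F\subseteq t_0$ meeting both $t_0\setminus t_1$ and $\bigcap_n t_n$. It avoids $R$ and meets $X_{t_n}$ for every $n\ge1$. This is impossible, since the sets $X_{t_n}\setminus R$ are disjoint.

An uncountable chain would have uncountably many members with the same separator size. The first $\omega$ of these contain the next one, contradicting the first assertion. ∎

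For regions $s\le t$, fix a finite connected set $H(s,t)$ with
$$\{v_s,v_t\}\cup(X_t\cap s)\ \subseteq\ H(s,t)\ \subseteq\ s.$$
We will use chains along which each of these sets is eventually deleted.

Let $c$ be a chain with last element $t$. Write the order type of $c\setminus\{t\}$ as $\lambda+n$, where $\lambda$ is zero or a limit and $n\in\mathbb N$. Put
$$Y(c)=\{v_t\}\cup\bigcup\{H(s,s'):s\le s'\text{ in }c,\ |X_s|\le n,\ |X_{s'}|\le n\}.$$
This set is finite by Lemma 1. A chain $x$ is *admissible* if, whenever $t'$ is the immediate successor of $t$ in $x$, the region $t'$ is a component of $t\setminus Y(\{s\in x:s\le t\})$. Write $K_x=\bigcap x$.

**Lemma 2.** *For every admissible chain $x$ without a last element there is an end $\varepsilon_x$ with the following properties.*

* **(a)** *It lives in every member of $x$, but in no region contained in $K_x$.*
* **(b)** *If $t\in x$ and $Z$ is finite with $Z\cap t\subseteq K_x$, then $v_t\in\varepsilon_x(Z)$.*
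* **(c)** *Every direction other than $\varepsilon_x$ that lives in all members of $x$ lives in a region contained in $K_x$.*

*Proof.* Let $s\le s'$ be in $x$. Some $t\ge s'$ in $x$ has position $\lambda+n$ with $n\ge|X_s|,|X_{s'}|$. The successor of $t$ avoids $H(s,s')$. Hence
$$H(s,s')\subseteq s\setminus K_x.\tag{1}$$
Choose a cofinal sequence $t_0<t_1<\cdots$ in $x$ and put $H_n=H(t_n,t_{n+1})$. By (1), this is a thread. Let $N$ be its union and $\varepsilon_x$ its end.

The necklace $N$ avoids $K_x$ and is almost contained in each $t_n$. This gives (a).

For (b), choose $n$ so large that $t_n\ge t$ and $H_n\subseteq\varepsilon_x(Z)$. The connected set $H(t,t_n)$ contains $v_t$ and $v_{t_n}\in H_n$, and it avoids $Z$ by (1).

For (c), let $d$ be such a direction. It lives in a region that meets $N$ finitely, and hence in a region $L\subseteq t_0$ disjoint from $N$. Suppose $L\subseteq t_n$. Then $L$ avoids $X_{t_{n+1}}$, since $X_{t_{n+1}}\cap t_n\subseteq N$. Also $L$ meets $t_{n+1}$, since $d$ lives in both. Thus $L\subseteq t_{n+1}$. By induction, $L\subseteq K_x$. ∎

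**Corollary 3** (the direction theorem of [2]). *Every direction is an end.*

*Proof.* Given $d$, take an admissible chain $x$ of regions in which $d$ lives, maximal under end-extension. If $x$ had a last element $t$, we could append the component of $t\setminus Y(x)$ in which $d$ lives. So $x$ has no last element. Lemma 2(c) and maximality give $d=\varepsilon_x$. ∎

The next lemma is implicit in [2, §6], and its argument goes back to Kurkofka, Melcher and Pitz [9]. We include a proof of the form we need.

**Lemma 4.** *Let $\mathcal G$ be a family of regions closed under taking subregions. Then there is a pairwise disjoint family $\mathcal P\subseteq\mathcal G$ with $\bigcup_{K\in\mathcal P}\widehat K=\bigcup_{K\in\mathcal G}\widehat K$.*

*Proof.* Call an end *covered* if it lives in a member of $\mathcal G$. Suppose first that every end is covered. Call the regions outside $\mathcal G$ *bad*.

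For each bad $L$ there is a finite $Y_L$ such that the number of bad components of $L\setminus Y_L$ is not exactly one. Otherwise, assign to each finite $Y$ the component of $S\setminus Y$ containing the unique bad component of $L\setminus Y$. This is a direction living in no member of $\mathcal G$, contrary to Corollary 3.

Start with the components of $S$. Recursively give each bad region $L$ that arises the components of $L\setminus(Y_L\cup\{v_L\}\cup H_L)$ as its children, where $H_L$ is defined as follows. For a component of $S$, put $H_L=\emptyset$. If $L$ has parent $L^-$, then $L$ lies in a bad component of $L^-\setminus Y_{L^-}$, so there is a second bad component $B_L$. Let $H_L\subseteq L^-$ be a finite connected set containing $v_{L^-}$, $v_L$ and an element of $B_L$.

The members of $\mathcal G$ that arise form a pairwise disjoint family $\mathcal P$. Suppose some end lives in none of them. Then there are bad regions $L_0,L_1,\dots$, each a child of the previous one. For $n\ge1$, the sets $H_{L_n}\subseteq L_{n-1}\setminus L_{n+1}$ form a thread, whose end lives in some $K\in\mathcal G$. The sets $B_{L_n}\subseteq L_{n-1}\setminus L_n$ are disjoint. For large $n$, therefore, $H_{L_n}\subseteq K$ and $B_{L_n}$ avoids $X_K$. So the bad region $B_{L_n}$ lies in $K$, a contradiction.

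In the general case, take a maximal family $\mathcal N$ of disjoint necklaces whose ends are not covered. Let $S'=S\setminus\bigcup\mathcal N$, with the induced connectoid, and let $\mathcal G'=\{K\in\mathcal G:K\subseteq S'\}$.

Let $K\in\mathcal G$. Each $N\in\mathcal N$ meets $K$ finitely, and if it meets $K$ then it also meets $X_K$. Thus $K\setminus S'$ is finite. It follows that every covered end lives in a member of $\mathcal G'$, and so has a necklace in $S'$.

The members of $\mathcal G'$ are regions of $S'$. A region of $S'$ inside some $K\in\mathcal G'$ is a component of $K\setminus Y$ for a finite $Y$, so it also belongs to $\mathcal G'$. By maximality of $\mathcal N$, every necklace in $S'$ has a covered end, and hence is almost contained in a member of $\mathcal G'$. The first case, applied to $S'$ and $\mathcal G'$, gives the required family. ∎

### Proof of Theorem A

Construct $T$ level by level.

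* Its minimal nodes are the components of $S$.
* The immediate successors of $t$ are the components of $t\setminus Y(\lceil t\rceil)$.
* At a limit level $\lambda$, consider each ray $x$ of order type $\lambda$ constructed so far. Its tops are the members of a family given by Lemma 4 for the regions contained in $K_x$.

Comparable nodes are strictly nested and incomparable nodes are disjoint. Every ray is admissible. By Lemma 1 the construction stops by level $\omega_1$. By the same lemma,
$$t\longmapsto\bigl(|X_t|,\ |\{s<t:|X_s|=|X_t|\}|\bigr)$$
maps $T$ into $\mathbb N^2$. This map is injective on chains, so $T$ is special.

The first map of the theorem is bijective by Corollary 3. For an end $\varepsilon$, the nodes in which it lives form a ray $x$. It lives in no top of $x$, and hence in no region contained in $K_x$. So $\varepsilon=\varepsilon_x$ by Lemma 2(c). Conversely, for any ray $x$, Lemma 2(a) shows that $\varepsilon_x$ lives in exactly the nodes of $x$. ∎

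## 3. From connectoids to fringe systems

We prove the forward implication of Theorem B. Let $T$ be the tree just constructed, and identify each ray $x$ with the end $\varepsilon_x$. Then $[t]=\widehat t$ is clopen in $\Omega(S)$.

Distinct exits of a ray $x$ are disjoint, and an exit that is not a top is disjoint from $K_x$. Every ray is either contained in $x$ or contains exactly one exit of $x$. For rays $z,x$ and finite $Z$, Lemma 2(b) gives
$$t\in z\subseteq x\ \text{ and }\ Z\cap t\subseteq K_x\quad\Longrightarrow\quad v_t\in z(Z)=x(Z).\tag{2}$$

Let $I$ be the set of pairs $i=(t,X)$ such that $X$ is a nonempty finite subset of $K_x$ for some ray $x\ni t$. All such rays are initial segments of the chain of nodes containing $X$. Their union $x_i$ is therefore a ray, with $t\in x_i$ and $X\subseteq K_{x_i}$.

For finite $X\not\ni v_t$, let $C(t,X)$ be the component of $t\setminus X$ containing $v_t$. For $i=(t,X)\in I$, applying (2) to $X_t\cup X$ shows that $v_t\notin X$ and that
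$$\text{every ray }z\text{ with }t\in z\subseteq x_i\text{ lives in }C(t,X).\tag{3}$$
Define
$$D_i=\Bigl(\bigcap_{X'\subsetneq X}C(t,X')\Bigr)\setminus\bigl(X\cup C(t,X)\bigr).$$
Thus $D_i$ consists of the elements that $X$ minimally separates from $v_t$ within $t$. It is a union of components of $t\setminus X$. Let $A_i$ be the set of exits of $x_i$ contained in $D_i$, and put $\mathcal A=(x_i,A_i)_{i\in I}$.

**Step 1: each $[A_i]$ is clopen in $\Omega(S)$.**

It is clearly open. Let $i=(t,X)$ and $y\notin[A_i]$. We find a neighbourhood of $y$ disjoint from $[A_i]$. If $t\notin y$, take the complement of $[t]$. If $t\in y\subseteq x_i$, take the ends living in $C(t,X)$, using (3). Otherwise $y$ contains an exit $s\notin A_i$ of $x_i$, and we take $[s]$.

**Step 2: $\Omega(S)=\mathcal R(T,\mathcal A)$ as topological spaces.**

Let $y$ be a ray and let $Z$ be finite. Choose $t\in y$ with $X:=Z\cap t\subseteq K_y$. By (2), $C(t,X)\subseteq y(Z)$. Let $E$ be the finite set of tops of $y$ meeting $X$, and put
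$$V=[t]\setminus\Bigl([E]\cup\bigcup_{\emptyset\ne X'\subseteq X}[A_{(t,X')}]\Bigr).$$
Since $y\subseteq x_{(t,X')}$ for each such $X'$, this is a neighbourhood of $y$ in $\mathcal R(T,\mathcal A)$. By Step 1, it suffices to show that every $z\in V$ lives in $y(Z)$.

If $z\subseteq y$, this follows from (2). Otherwise $z$ contains an exit $s$ of $y$. We have $s>t$ and $s\notin E$, so $s\subseteq t\setminus X$. Suppose $s\not\subseteq C(t,X)$, and take a minimal $X'\subseteq X$ with $s\not\subseteq C(t,X')$. Then $X'\neq\emptyset$, and $s\subseteq D_i$ for $i=(t,X')$. The node $s$ is not in $x_i$, because it avoids $X'$. Its predecessors lie in $y\subseteq x_i$. Hence $s\in A_i$, contrary to $z\in V$. So $s\subseteq C(t,X)\subseteq y(Z)$, as required.

**Step 3: $I$ splits into countably many classes satisfying (T1).**

Partition $T$ into antichains $U_k$, $k\in\mathbb N$. For $(t,X)\in I$, let $m(t,X)$ be the least $m\ge|X|$ with the following property: for all $R\subseteq X$ and $a\in X\cap C(t,R)$, some connected subset of $C(t,R)$ of size at most $m$ contains $v_t$ and $a$. Put
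$$I_{k,m}=\{(t,X)\in I:t\in U_k,\ m(t,X)=m\}.$$

Suppose $y\in[A_i]$ for infinitely many $i\in I_{k,m}$. Their first coordinates lie in $y\cap U_k$, so they are equal. We can therefore choose distinct such indices $(t,Z_j)$, $j\in\mathbb N$, so that the sets $Z_j$ form a $\Delta$-system with root $R$ and all differ from $R$. By the definition of $D_i$, the end $y$ lives in $C(t,R)$ but in no $C(t,Z_j)$.

Take a necklace $N\subseteq C(t,R)$ of $y$ containing $v_t$. Each set $N\cap C(t,Z_j)$ is finite, so $N$ contains an element $a_j\in Z_j\setminus R$. These elements are distinct. Hence some $a_j$ lies outside $C(t,Z_0)\cup\dots\cup C(t,Z_m)$. There is a connected subset of $C(t,R)$ of size at most $m$ containing $v_t$ and $a_j$. It must meet all the $m+1$ disjoint sets $Z_0\setminus R,\dots,Z_m\setminus R$, a contradiction.

**Step 4: each $I_{k,m}$ satisfies (T2).**

Let $J\subseteq I_{k,m}$, and let $y$ lie neither in $\bigcup_{i\in J}[A_i]$ nor in the closure of $\{x_i:i\in J\}$. Choose a finite $Z$ with $x_i(Z)\ne y(Z)$ for all $i\in J$. Choose $u\in y$ such that $Z\cap u\subseteq K_y$ and such that $u$ is above the element of $y\cap U_k$, if there is one. Let $E$ be the finite set of tops of $y$ meeting $Z$, and put
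$$L=y\Bigl(Z\cup X_u\cup\bigcup_{e\in E}X_e\Bigr).$$
Then $L\subseteq u\cap y(Z)$, and $L$ avoids every member of $E$.

It suffices to show that $L$ avoids every member of every $A_i$ with $i\in J$, for then $\widehat L$ avoids $\bigcup_{i\in J}[A_i]$. Suppose $L$ meets $s\in A_i$, where $i=(t,X)\in J$.

*Case 1: $x_i\subseteq y$.* By (2) and the choice of $Z$, we have $u\notin x_i$. So $x_i$ has an exit $s'\le u$. Since $L\subseteq s'$, we get $s=s'\in y$. This contradicts $y\notin[A_i]$.

*Case 2: $x_i$ contains an exit $e$ of $y$.* If $e$ met $L$, then $e\notin E$ and $e>u$, so $e$ would avoid $Z$. Then $e\subseteq y(Z)$, contradicting $x_i(Z)\ne y(Z)$. Thus $L$ avoids $e$, and hence avoids $X\subseteq e$.

The nodes $t,e\in x_i$ are comparable, and $L$ meets $t$ but not $e$. So $t<e$, which gives $t\in y\cap U_k$ and $L\subseteq u\subseteq t$. Now $L$ is a connected subset of $t\setminus X$ meeting $D_i$, so $L\subseteq D_i$.

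By (3), $y\not\subseteq x_i$. Hence $y$ contains an exit $s'>t$ of $x_i$. It is not a top of $x_i$, since $x_i\not\subseteq y$. So $s'\subseteq t\setminus X$. It meets $L$, since $y$ lives in both, and therefore $s'\subseteq D_i$. Thus $s'\in A_i$, again contradicting $y\notin[A_i]$.

So $\mathcal A$ is $\sigma$-thin, which proves the forward implication. ∎

## 4. From fringe systems to connectoids

Let $\mathcal A=(x_i,A_i)_{i\in I}$ be a $\sigma$-thin fringe system on a special tree $T$. If $T$ has no ray, the empty connectoid has the required end space. Otherwise, add a root and discard all nodes lying on no ray. This does not change the space.

Subsets and finite unions of thin sets are thin. For $i,j\in I$, write $i\to j$ if $x_i\in[A_j]$.

**Lemma 5.** *Without changing $\mathcal R(T,\mathcal A)$, we may assume that there is a map $n\colon I\to\mathbb N$ such that, for every $m$:*

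* *the set $I_{\le m}=\{i:n(i)\le m\}$ is thin;*
* *every walk $i_1\to\dots\to i_l$ in $I_{\le m}$ has $l\le m(m+1)$.*

*In particular, $\to$ has no directed cycles.*

*Proof.* Replacing each $A_i$ by a cofinite subset $A_i'$ does not change the topology, and it preserves (T1). It also preserves (T2) for thin sets. To see this, let $J$ be thin, and let $y$ be in the closure of $\bigcup_{i\in J}[A_i']$ but not in that union. Discard from $J$ the finitely many $i$ with $y\in[A_i]$. Since each $[A_i']$ is closed, $y$ remains in the closure. The original condition (T2) then puts $y$ in the closure of the $x_i$.

By (T1), each index has countably many out-neighbours. Partition $I$ recursively into countable layers, where the next layer consists of an unused index and all unused indices reachable from it. Well-order $I$ layer by layer, giving each layer order type at most $\omega$.

Delete from each $A_j$ the nodes lying on some $x_i$ with $i<j$ in the same layer. Only finitely many nodes are deleted from $A_j$, since it is an antichain. After this change, $i\to j$ implies $j<i$.

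Choose $n_0\colon I\to\mathbb N$ with thin fibres. By (T1) and König's lemma, the walks starting at $i$ inside $\{j:n_0(j)\le n_0(i)\}$ have a largest number $h(i)$ of terms. Put $n(i)=\max\{n_0(i),h(i)\}$. Then each $I_{\le m}$ is thin.

Consider a walk in $I_{\le m}$ and its first term with maximal $n_0$-value. From that term on there are at most $m$ terms. The part before it has a smaller maximal $n_0$-value. Repeating this argument at most $m+1$ times gives the bound. ∎

### The connectoid

Let $S=T\sqcup I$. Since $T$ is special, we can extend $n$ to $S$ so that it is injective on chains of $T$. Put
$$\pi(t)=\lceil t\rceil\quad(t\in T),\qquad \pi(i)=x_i\quad(i\in I).$$
For $t\in T$, let $A_t$ be the set of immediate successors of $t$, so that $[A_t]=[t]$. For every $w\in S$, the set $A_w$ now consists of minimal elements of $T\setminus\pi(w)$. The sets $[A_w]$ and their complements form a subbase of $\mathcal R(T,\mathcal A)$.

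Define finite sets
$$Q_w=\{w\}\cup\{u\in\pi(w):n(u)\le n(w)\}.$$
Using predecessors of small rank as separators is an idea from the construction of graphs on special trees in [7]; see also [10].

Let $\mathcal F$ consist of the finite sets $F\subseteq S$ with the following property:
$$\text{for each }w\in S\text{ with }F\cap Q_w=\emptyset,\text{ the set }\pi(v)\cap A_w\text{ is the same for all }v\in F.\tag{4}$$
This family contains $\emptyset$ and the singletons, and it is closed under unions of two intersecting members. So it defines a connectoid on $S$. All its connected sets, finite or not, satisfy (4).

**Lemma 6.** *For every ray $y$ and finite $X\subseteq S$ there are $t\in y$ and a neighbourhood $V$ of $y$ with the following property. If $v\in S\setminus X$ and $t\in\pi(v)\subseteq z$ for some $z\in V$, then $v$ and $t$ lie in the same component of $S\setminus X$.*

*Proof.* Choose $t\in y$ so high that every $w\in X$ with $t\in\pi(w)$ satisfies $y\subseteq\pi(w)$. Put $m=n(t)$ and define
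$$B_0=\bigcup\{[A_w]:w\in X,\ y\subseteq\pi(w)\},$$
$$B_{k+1}=B_k\cup\bigcup\{[A_i]:i\in I_{\le m},\ x_i\in B_k,\ y\notin[A_i]\}.$$
The set $B_0$ is closed and does not contain $y$. By (T2) and induction, $y\notin\overline{B_k}$ for all $k$. Let $V$ be the complement of $\overline{B_{m(m+1)}}$.

Let $v$ and $z$ be as in the statement. Let $J$ be the smallest set containing $v$ and closed under this rule: if $v'\in J$, $i\in I_{\le m}$, and $\pi(v')\cap A_i$ contains a node strictly above $t$, then $i\in J$. By (T1) and Lemma 5, $J$ is finite. Moreover, $t\in\pi(v')$ for all $v'\in J$. Put
$$F=J\cup\{u\in T:u\ge t,\ n(u)\le m,\ u\in\pi(v')\text{ for some }v'\in J\}.$$
This finite set contains $v$ and $t$. We show that it is connected and avoids $X$.

Suppose $\pi(\cdot)\cap A_w$ is not constant on $F$. All the chains $\pi(v')$ with $v'\in F$ contain $\lceil t\rceil$, and $A_w$ is an antichain. So some $s\in A_w$ with $s>t$ lies in $\pi(v')$ for some $v'\in J$. All strict predecessors of $s$ lie in $\pi(w)$, so $t\in\pi(w)$. If $n(w)\ge m$, then $t\in Q_w$. If $n(w)<m$, then $w\in F$: for $w\in I$ by the rule defining $J$, and for $w\in T$ because $t\le w<s$. In either case $F$ meets $Q_w$. Thus $F\in\mathcal F$.

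Now suppose $w\in F\cap X$. Then $w\ne v$ and $t\in\pi(w)$. Hence $y\subseteq\pi(w)$ and $[A_w]\subseteq B_0$. By the construction of $F$, there are $l\ge0$ and $i_1,\dots,i_l\in I_{\le m}$ such that, with $z_0=z$ and $z_k=x_{i_k}$,
$$z_{k-1}\in[A_{i_k}]\quad(1\le k\le l),\qquad z_l\in[A_w].$$
In particular $i_1\to\dots\to i_l$, so $l\le m(m+1)$.

No $[A_{i_k}]$ contains $y$. Indeed, suppose one does. If $w\in I$, then $x_w\supseteq y$ gives a closed walk $w\to i_k\to\dots\to i_l\to w$. If $w\in T$, then $x_{i_l}\supseteq\lceil w\rceil\supseteq y$ gives a closed walk $i_l\to i_k\to\dots\to i_l$. Both contradict Lemma 5.

It follows successively that $z_l\in B_0$, $z_{l-1}\in B_1$, and finally $z\in B_l$. This contradicts $z\in V$. ∎

### The homeomorphism

Apply Lemma 6 with $z=y$. It shows that all sufficiently high nodes of $y$ lie in one component $d_y(X)$ of $S\setminus X$, namely the component containing $t$. This defines a direction $d_y$, which is an end by Corollary 3. We show that $y\mapsto d_y$ is a homeomorphism from $\mathcal R(T,\mathcal A)$ onto $\Omega(S)$.

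**It is an embedding.** In the notation of Lemma 6, $d_z(X)=d_y(X)$ for all $z\in V\cap[t]$. So the map is continuous.

For a direction $d$ and $w\in S$, let $c_w(d)$ be the common value of $\pi(v)\cap A_w$ for $v\in d(Q_w)$, which exists by (4). The function $c_w$ is locally constant on $\Omega(S)$, and $c_w(d_y)=y\cap A_w$. Thus each $[A_w]$ is the preimage of a clopen set. These sets separate rays and, with their complements, form a subbase. So the map is an embedding.

**It is surjective.** Let $d$ be a direction, and put $y=\{t\in T:c_t(d)\ne\emptyset\}$. For finite $W\subseteq S$, call $v$ *$W$-typical* if $v\in d(Q_w)$ for all $w\in W$. Every $d(X)$ contains $W$-typical elements.

Let $v$ be $W$-typical and let $t\in W\cap T$. Then $v\ne t$, so $t\in\pi(v)$ if and only if $\pi(v)$ meets $A_t$. Therefore
$$\pi(v)\cap W=y\cap W.\tag{5}$$
It follows that $y$ is a down-closed chain containing the root. Taking $W=\{w,s\}$ for $s\in A_w$ gives $c_w(d)=y\cap A_w$ for all $w\in S$. In particular, each node of $y$ has a successor in $y$, so $y$ is a ray.

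For each $v\in S$ choose a ray $z(v)\supseteq\pi(v)$ as follows. For $v\in I$ take $x_v$, for $v\in y$ take $y$, and for any other node take any ray through $v$.

We claim that for each neighbourhood $V$ of $y$ there is a finite $W$ such that $z(v)\in V$ for all $W$-typical $v$. It suffices to consider subbasic $V$. If $V=[A_w]$, take $W=\{w\}$.

If $V$ is the complement of $[A_w]$, let $W$ consist of $w$ and the least element $e$ of $\pi(w)\setminus y$, if there is one. Suppose $v$ is $W$-typical and $z(v)$ contains some $s\in A_w$. Since $\pi(v)\cap A_w=y\cap A_w=\emptyset$, the element $v$ is a node with $v<s$. Hence $v\in\pi(w)$. Also $v\notin y$, because $z(v)\ne y$. So $e$ exists and lies in $\pi(v)$, contradicting (5). This proves the claim.

Finally, let $X$ be finite. Take $t$ and $V$ from Lemma 6, take $W$ from the claim, and add $t$ to $W$. Choose a $W$-typical $v\in d(X)$. Then $t\in\pi(v)\subseteq z(v)\in V$, so $v\in d_y(X)$ by Lemma 6. Thus $d=d_y$.

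This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

The bijection $\Omega(S)\to\mathcal R(T)$ of Theorem A is continuous, since the preimage of $[t]$ is the clopen set $\widehat t$. By Theorem KP, $\mathcal R(T)$ is homeomorphic to the end space of a graph. It is Hausdorff, so the bijection is a homeomorphism when $\Omega(S)$ is compact.

Suppose $\Omega(S)$ is locally compact. Apply Lemma 4 to the regions $K$ with $\widehat K$ compact. This writes $\Omega(S)$ as a topological sum of such sets $\widehat K$.

The regions of the connectoid induced on $K$ are the regions of $S$ inside $K$, and each end in $\widehat K$ has a necklace in $K$. So $\widehat K$ is homeomorphic to the end space of that connectoid. By the compact case, it is the end space of a graph. The disjoint union of these graphs has end space homeomorphic to $\Omega(S)$.

Now let $S$ come from a finitary matroid. Let $K$ be connected with $|K|\ge2$, let $e\in K$, and fix a circuit $O\subseteq K$ through $e$. We claim that $O$ meets every component $L$ of $K\setminus\{e\}$.

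Suppose not. Take $f\in L$ and a circuit $O'\subseteq K$ containing $e$ and $f$. Strong circuit elimination gives a circuit $O''$ with $f\in O''\subseteq(O\cup O')\setminus\{e\}$. Being connected, $O''$ lies in $L$. Hence $O''\subsetneq O'$, which is impossible.

Since $O$ is finite, $K\setminus\{e\}$ has finitely many components. By induction, so does $K\setminus X$ for every finite $X$. By Corollary 3, the end space of $K$ is an inverse limit of finite discrete spaces, so it is compact. Applying this to each component of $S$ shows that $\Omega(S)$ is locally compact. ∎

## 6. Proof of Theorem D

### Constructions

Start with the complete graph on $\omega_1$. For each $w\in[\omega_1]^k$, add a new one-way infinite path $R_w$ with first vertex $r_w$, and add the edge $w\cup\{r_w\}$ of size $k+1$.

After deleting a finite set $X$, one component contains $\omega_1\setminus X$. All other components are segments of the paths $R_w$. The ends are therefore the direction $\infty$ that always picks the first component, and one isolated end $w$ for each path $R_w$.

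The end $w$ lives in $\infty(X)$ if and only if $X$ avoids $w\cup R_w$. Since $X$ meets only finitely many of the paths, the end space is $\Sigma_k$.

For $k=2$, replace each edge of size two by two opposite arcs. Replace each edge $\{\alpha,\beta,r_w\}$, where $\alpha<\beta$, by the arcs $(\alpha,r_w)$ and $(r_w,\beta)$. After any finite deletion, the strong components of this digraph are the components just described. Its end space is therefore $\Sigma_2$.

### Obstructions

Suppose $\Sigma_k$ is a subspace of $\Omega(S)$, where $k\ge2$. For each $\alpha<\omega_1$, choose a finite $Z_\alpha$ such that no $w\ni\alpha$ lives in $K_\alpha:=\infty(Z_\alpha)$.

By the $\Delta$-system lemma, there are an uncountable $\Lambda\subseteq\omega_1$ and a finite $R$ with $Z_\alpha\cap Z_\beta=R$ for distinct $\alpha,\beta\in\Lambda$. Put $K=\infty(R)$ and $P_\alpha=Z_\alpha\cap K$ for $\alpha\in\Lambda$. The sets $P_\alpha$ are disjoint, and $K_\alpha$ is a component of $K\setminus P_\alpha$.

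Fix a necklace $N\subseteq K$ of $\infty$. After discarding countably many members of $\Lambda$, we may assume that $N$ avoids every $P_\alpha$ and that every $w\in[\Lambda]^k$ lives in $K$. In particular, $N\subseteq K_\alpha$ for all $\alpha\in\Lambda$.

Each $v\in K$ is joined to $N$ by a finite connected subset of $K$, which meets only finitely many $P_\beta$. So $v$ lies in all but finitely many $K_\beta$. Consequently each set
$$g(\alpha)=\{\beta\in\Lambda:P_\alpha\not\subseteq K_\beta\}$$
is finite.

Choose $c$ such that infinitely many $\alpha\in\Lambda$ satisfy $|g(\alpha)|\le c$, and take $k(2c+1)$ of them. Join distinct $\alpha,\beta$ if $\alpha\in g(\beta)$ or $\beta\in g(\alpha)$. Every subgraph of the resulting graph has average degree at most $2c$. The graph is therefore $(2c+1)$-colourable, and has an independent set $w$ of size $k$. Thus
$$P_\alpha\subseteq K_\beta\quad\text{for distinct }\alpha,\beta\in w.\tag{6}$$

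Put $B=K\setminus\bigcup_{\alpha\in w}K_\alpha$. This set is nonempty, because the end $w$ lives in $K$ but in none of these $K_\alpha$. By (6), $B$ avoids $P_\alpha$ for every $\alpha\in w$.

*Hypergraphs.* Suppose $S$ comes from a hypergraph. Since $K$ is connected, some edge $e\subseteq K$ meets both $B$ and some $K_\alpha$ with $\alpha\in w$. As $e\not\subseteq K_\alpha$, it meets $P_\alpha$. By (6), it then meets $K_\beta$ for every $\beta\in w$, and hence meets every such $P_\beta$. So $e$ meets $k+1$ disjoint sets, and $|e|\ge k+1$.

*Digraphs.* Suppose $S$ comes from a digraph and $k=3$. Put $P=N\cup\bigcup_{\alpha\in w}P_\alpha$ and choose $b\in B$. Since $K$ is strongly connected, it contains a directed walk through $b$ that starts and ends in $P$ and has no inner vertex in $P$.

Every vertex of $P$ lies in at least two of the three sets $K_\alpha$ with $\alpha\in w$. So one $K_\alpha$ contains both endpoints of the walk. The union of the walk and $K_\alpha$ is a strongly connected subset of $K\setminus P_\alpha$. Hence $b\in K_\alpha$, a contradiction. ∎
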